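\documentclass[11pt,oneside]{book}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\sD}{\mathscr D}
\newcommand{\sG}{\mathscr G}
\newcommand{\dbar}{\overline{\mathscr D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\NN}{\mathbb N}
\newcommand{\et}{\textup{\'et}}
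\newcommand{\Top}{\mathfrak{Top}_\infty}
\newcommand{\iGpd}{\mathbf{Gpd}_\infty}
\newcommand{\Mfd}{\mathit{Mfd}}
\newcommand{\Shi}{\operatorname{Sh}_\infty}
\newcommand{\Pshi}{\operatorname{Psh}_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Higher Orbifolds and Deligne-Mumford Stacks as Sheaves which Commute with Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\section*{Abstract}
\end{center}
Carchedi proved that the Deligne-Mumford stacks over a small $\infty$-category of local models form the essential image of the \'etale prolongation functor. We describe this image by one exactness condition on the sheaf itself: a sheaf is Deligne-Mumford if and only if it commutes with inverse limits of towers of structure sheaves along local morphisms. This holds for smooth manifolds, and for classical, derived and spectral algebraic geometry over any base ring, with no truncation, separation or connectivity hypothesis. For completely arbitrary local models, the same condition characterizes the sheaves which are locally retracts of Deligne-Mumford stacks. This is optimal, since we construct a geometry in which a retract of a Deligne-Mumford stack is not Deligne-Mumford.

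\tableofcontents

\chapter{Introduction}

\emph{Deligne-Mumford stacks} \cite{DM} and \emph{orbifolds} \cite{satake} come from different subjects, but they are made in the same way. Simple pieces are glued along local isomorphisms, and the gluing may create automorphisms of points. Lurie \cite{dag} described the algebraic objects and their derived variants as $\infty$-topoi with a structure sheaf. Carchedi \cite{car}, continuing \cite{prol}, allowed an arbitrary collection $\sD$ of local models and determined the functors of points of the resulting objects. Let $j:\sD^\et\to\sD$ be the inclusion of the \'etale morphisms. His representability theorem \cite[Theorem 5.3.9]{car} says that an $\infty$-sheaf on $\sD$ is Deligne-Mumford exactly when it lies in the essential image of the \emph{\'etale prolongation functor}
$$j_!:\Shi(\sD^\et)\to\Shi(\sD).$$
Functors of this kind were later axiomatized in Lurie's theory of fractured $\infty$-topoi \cite[Chapter 20]{sag}; see \cite{NZ} for recent work.

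To apply this theorem to a given sheaf $X$, one must produce $F$ with $X\simeq j_!F$. But $F$ is the sheaf of \'etale charts of $X$, whose existence is the point at issue. Criteria which refer only to $X$ are known in algebraic geometry, through the work of Artin \cite{artin} and its derived versions \cite[Chapter 18]{sag}, \cite{pridham}. These impose a list of axioms on a truncated functor of discrete or connective rings, over a Noetherian base satisfying an excellence condition.

In this manuscript we give a necessary and sufficient criterion which refers only to $X$, has one axiom, and is the same in every setting. The axiom is a form of Artin's \emph{effectivity}, asked of sheaves of local rings instead of complete local rings. It involves more test objects than Artin's axioms do, and we do not claim that it is easier to verify where both apply.

\section{Overview of our approach}

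Consider first a Zariski or \'etale sheaf $X$ on finitely presented $k$-algebras, and extend it to all algebras by filtered colimits. If $\cO$ is a sheaf of local, respectively strictly Henselian, $k$-algebras on an $\infty$-topos, let $X(\cO)$ be the sheaf associated with $U\mapsto X(\cO(U))$. We say that $X$ \textbf{commutes with towers} if
$$X\Big(\varprojlim_m\cO_m\Big)\longrightarrow\varprojlim_m X(\cO_m)$$
is an equivalence for every sequence $\cdots\to\cO_1\to\cO_0$ of local morphisms. For instance, the formal affine line fails this test on the tower $k[t]/(t^m)$. The definition makes sense for any local models.

Nothing is assumed about pullbacks, deformations or obstructions. Instead, we attach to each geometric morphism $f$ an $\infty$-topos, its \emph{telescope}, on which one particular tower computes the direct image along $f$. A sheaf which commutes with towers therefore commutes with direct images, and so with all weakly contractible limits of local morphisms. The adjoint functor theorem then produces the local rings of $X$, and these assemble into an \'etale cover by retracts of Deligne-Mumford stacks. A separate argument removes the retracts.

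Several earlier ideas enter. The passage from connected limits to generic elements is due to Diers \cite{diers}; see also \cite{weber,osmond}. Our theorem is analogous to Joyal's intrinsic description of analytic functors, which are also defined as left Kan extensions \cite{joyal,GHK}. That infinite limits can force openness of versality is known from Hall \cite{hall} and from the section on strong formal effectiveness in \cite{stacks}. Stability of $n$-geometric derived stacks under retracts is \cite[Lemma 2.15]{TV}. Our use of the circle imitates Mather \cite{mather}, and our counterexample rests on Thomason's obstruction to extending perfect complexes \cite{TT}.

\section{Organization and Main Results}

Chapter \ref{ch:prelim} recalls what we need from \cite{car}. Chapter \ref{ch:str} introduces structure sheaves and telescopes. In Chapter \ref{ch:main} we prove the following, for a small $\infty$-category $\sD$ of local models as in Section \ref{sec:models}.

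\begin{thm}\label{thm:A}
Suppose that each local model is $n$-localic for some finite $n$, and that every retract of a local model is Deligne-Mumford. Then an $\infty$-sheaf on $\sD$ is Deligne-Mumford if and only if it commutes with towers.

If one $n$ works for all local models, it suffices to test towers on $n$-localic $\infty$-topoi. If the underlying $\infty$-topoi of the local models are topological spaces, it suffices to test towers on topological spaces.
\end{thm}

The condition on retracts holds when $\sD$ is idempotent complete, and it is necessary. With no hypothesis at all, we still determine exactly which sheaves pass the test.

\begin{thm}\label{thm:B}
An $\infty$-sheaf $X$ on $\sD$ commutes with towers if and only if it has an \'etale cover by retracts of Deligne-Mumford stacks. If $\sD$ has finite limits, this happens if and only if the inertia stack $X\times_{X\times X}X$ is Deligne-Mumford.
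\end{thm}

Chapter \ref{chap:ex} applies Theorem \ref{thm:A} to \'etale differentiable $\infty$-stacks and to classical, derived and spectral Deligne-Mumford stacks, including those which are not locally of finite presentation. One would like Theorem \ref{thm:A} to hold for every geometry in the sense of \cite{dag}, as these are idempotent complete. We show that it does not.

\begin{thm}\label{thm:C}
There is a geometry for which a retract of a Deligne-Mumford stack is not Deligne-Mumford.
\end{thm}

Any condition saying that certain maps, natural in $X$, are equivalences passes to retracts. So no condition of this form characterizes Deligne-Mumford stacks for all geometries. We also show that towers of local rings, as opposed to sheaves of them, do not suffice.

\section{Conventions and Notations}

We use the language of \cite{htt}. We write $\iGpd$ for $\infty$-groupoids, $\Top$ for $\infty$-topoi and geometric morphisms, $\Hom$ for mapping spaces, and $\cC/C$ for slices. A \textbf{cover} in an $\infty$-topos is a small family of maps which is jointly an effective epimorphism. The objects of a small diagram cover its colimit \cite[6.2.3.13]{htt}. \textbf{Descent} refers to the equivalence $\cE/\colim A_i\simeq\varprojlim\cE/A_i$ of \cite[6.1.3.9]{htt}. References to \cite{car} follow the arXiv version.

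\chapter{Preliminaries on local models}\label{ch:prelim}

\section{The functor of points}\label{sec:models}

Let $\sD$ be a small and locally small strong \'etale blossom \cite[Section 5.1]{car}, the setting of Carchedi's theorem. It is a full subcategory of an $\infty$-category of structured $\infty$-topoi, and its objects are the \textbf{local models}. Let $\dbar$ be the $\infty$-category of \textbf{\'etendues}, that is, structured $\infty$-topoi with an \'etale cover by local models. We write $|\cE|$ for the $\infty$-topos underlying $\cE\in\dbar$.

We take $\sD$ to be closed under pulling back its \'etale maps along its morphisms. Adjoining these pullbacks changes neither the \'etendues nor the sheaves \cite[Remark 5.1.9, Lemma 5.3.1]{car}. We use the following results of \cite{car}.

\begin{itemize}
\item[(C1)] For $D\in\sD$, the $\infty$-topos $|D|$ is a left exact localization of $\Pshi(\sD^\et/D)$. A presheaf on $\sD$ is by definition a sheaf if its restriction to each $\sD^\et/D$ lies in $|D|$. The sheaves form an $\infty$-topos $\cB=\Shi(\sD)$, which is a localization of $\Pshi(\sD)$ containing $\sD$. The restriction functors $\cO_D:\cB\to|D|$ preserve small colimits. (Propositions 5.1.9, 5.2.6, 5.2.10 and Corollary 5.2.2.)

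\item[(C2)] For $\cE\in\dbar$, the functor $A\mapsto\cE/A$ is an equivalence $|\cE|\simeq\dbar^\et/\cE$. The pullback of $\cE/A$ along $g:\cF\to\cE$ is $\cF/g^*A$. Every morphism over $\cE$ between objects \'etale over $\cE$ is \'etale. (Remark 5.1.7, Corollary 4.3.1 and Proposition 3.2.4.)

\item[(C3)] The $\infty$-category $\dbar^\et$ is cocomplete, and each of its objects is the colimit of a small diagram in $\sD^\et$. The functor of points $h:\dbar\to\cB$ is fully faithful, and its restriction to $\dbar^\et$ preserves small colimits. (Lemma 5.1.1, Corollary 5.3.2, Theorem 5.2.2 and Proposition 5.2.11.)
\end{itemize}

A \textbf{Deligne-Mumford stack} is a sheaf of the form $h(\cE)$. By (C3), these are the colimits in $\cB$ of small diagrams in $\sD^\et$.

By (C2) and (C3), the functor $h_\cE:|\cE|\to\cB/h(\cE)$ sending $A$ to $h(\cE/A)$ is fully faithful, preserves small colimits and finite limits, and turns inverse images into pullbacks. For $D\in\sD$, let $\rho_D$ be the right adjoint of $h_D$. Then $\rho_D(D\times Y)\simeq\cO_D(Y)$.

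\section{\'Etale maps of sheaves}

\begin{dfn}
A map $U\to X$ in $\cB$ is \textbf{\'etale} if, for every map $D\to X$ from a local model, $U\times_XD$ is in the essential image of $h_D$. Let $X_\et\subseteq\cB/X$ be the full subcategory of \'etale maps.
\end{dfn}

\begin{lem}\label{lem:etale}
\begin{itemize}
\item[a)] $X_\et$ is an $\infty$-topos, closed under small colimits and finite limits in $\cB/X$. Pullback makes $X\mapsto X_\et$ a functor $\cB\to\Top$.
\item[b)] For $\cE\in\dbar$, the functor $h_\cE$ identifies $|\cE|$ with $h(\cE)_\et$. In particular, a sheaf \'etale over a Deligne-Mumford stack is Deligne-Mumford.
\item[c)] If $U\to X$ is \'etale, then $U_\et=X_\et/U$.
\item[d)] A sheaf with an \'etale cover by Deligne-Mumford stacks is Deligne-Mumford.
\end{itemize}
\end{lem}

\begin{proof}
a) The sheaf $X$ is the colimit of the local models mapping to it. Descent gives $\cB/X\simeq\varprojlim\cB/D$, which restricts to $X_\et\simeq\varprojlim|D|$. This limit is an $\infty$-topos, with colimits and finite limits computed componentwise \cite[6.3.2.3]{htt}. \'Etale maps are stable under pullback by definition.

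b) The functor $h_\cE$ lands in $h(\cE)_\et$ by (C2). Write $\cE=\colim D_i$ in $\dbar^\et$. Descent in $|\cE|$ and in $\cB$ identifies $h_\cE$ with $\varprojlim|D_i|\to\varprojlim\cB/D_i$, whose essential image contains every \'etale map.

c) Let $V\to U$ be \'etale and let $D\to X$ be given. By b), the map $V\times_XD\to U\times_XD\to D$ is a composite of \'etale maps of \'etendues. So $V\to X$ is \'etale. Conversely, let $V\to U$ be a map with $V\to X$ \'etale, and let $D\to U$ be given. Then $V\times_UD$ is the limit of the diagram $V\times_XD\to U\times_XD\leftarrow D$ in $D_\et$.

d) The coproduct $U$ of the cover is Deligne-Mumford and \'etale over $X$. By b) and c), the \v Cech nerve of $U\to X$ comes from a diagram in $\dbar^\et$. Its colimit $X$ is Deligne-Mumford by (C3).
\end{proof}

\chapter{Structure Sheaves and Telescopes}\label{ch:str}

In this chapter we evaluate objects of $\cB$ on structure sheaves. We show that Deligne-Mumford stacks commute with towers, and that commuting with towers is much stronger than it appears.

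\section{Local morphisms}

Fix a set $\cK$ of finite limit diagrams in $\sD$ containing all pullback squares along \'etale maps. Our results hold for every choice of $\cK$. For a geometry one takes all finite limits, and the next definition then gives Lurie's notions.

\begin{dfn}
A \textbf{structure sheaf} on an $\infty$-topos $\cE$ is a colimit preserving functor $\cO:\cB\to\cE$ which sends the members of $\cK$ to limit diagrams. We write $X(\cO)$ for its value at $X$. A natural transformation $\cP\to\cO$ is \textbf{local} if
$$U(\cP)\to U(\cO)\times_{D(\cO)}D(\cP)$$
is an equivalence for every \'etale map $U\to D$ in $\sD$. Let $\Loc(\cO)$ be the $\infty$-category of structure sheaves with a local morphism to $\cO$.
\end{dfn}

A structure sheaf is determined by its restriction to $\sD$, through the formula $X(\cO)=\colim_{D\to X}D(\cO)$. We regard $\Loc(\cO)$ as a full subcategory of $\Fun(\sD,\cE)/\cO$. By the pasting law for pullbacks, all of its morphisms are local, and $\Loc(\cO)/\cP\simeq\Loc(\cP)$.

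The functors $\cO_D:\cB\to|D|$ and $T\times(-):\cB\to\cB/T$, for $T\in\cB$, are structure sheaves. A geometric morphism $f$ pulls back structure sheaves and local morphisms, and $X(f^*\cO)=f^*X(\cO)$.

\begin{lem}\label{lem:loc}
Let $\cO$ be a structure sheaf on $\cE$. A functor $\cP:\sD\to\cE$ which preserves the limits in $\cK$ and has a local transformation to $\cO|_\sD$ extends to a structure sheaf. The $\infty$-category $\Loc(\cO)$ is presentable, and is closed under small limits and filtered colimits in $\Fun(\sD,\cE)/\cO$.
\end{lem}

\begin{proof}
Regard $\cP$ and $\cO$ as colimit preserving functors on $\Pshi(\sD)$. Let $\chi_!:\Pshi(\sD^\et/D)\to\Pshi(\sD)$ be left adjoint to restriction. By (C1), such a functor factors through $\cB$ exactly when it inverts $\chi_!(s)$ for every $D$ and every map $s$ inverted in $|D|$. The natural map
$$(\chi_!F)(\cP)\to(\chi_!F)(\cO)\times_{D(\cO)}D(\cP)$$
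is an equivalence for representable $F$, and both sides preserve colimits in $F$. So it is always an equivalence. Since $\cO$ inverts $\chi_!(s)$, so does $\cP$.

Thus $\Loc(\cO)$ is cut out of $\Fun(\sD,\cE)/\cO$ by locality and preservation of $\cK$. Each of these conditions asks that a map between two functors with values in a slice of $\cE$ be an equivalence, and these functors preserve small limits and filtered colimits. The remaining claims follow, using \cite[5.5.4.17 and 5.5.4.18]{htt}.
\end{proof}

\begin{dfn}
A \textbf{tower} on $\cE$ is a sequence $\cdots\to\cO_1\to\cO_0$ of local morphisms of structure sheaves. Its limit is formed in $\Loc(\cO_0)$, and so objectwise on $\sD$. A sheaf $X$ \textbf{commutes with towers on $\cE$} if $X(\varprojlim\cO_m)\to\varprojlim X(\cO_m)$ is always an equivalence. It \textbf{commutes with towers} if this holds on every $\cE$.

We call $X$ \textbf{continuous} if, for every structure sheaf $\cO$ on every $\cE$, the functor $\Loc(\cO)\to\cE/X(\cO)$ given by $\cP\mapsto X(\cP)$ preserves all small limits.
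\end{dfn}

A continuous sheaf commutes with towers, because $\NN$ is weakly contractible.

\begin{lem}\label{lem:cart}
If $U\to X$ is an \'etale map in $\cB$ and $\cP\to\cO$ is local, then $U(\cP)\to U(\cO)\times_{X(\cO)}X(\cP)$ is an equivalence.
\end{lem}

\begin{proof}
Suppose first that $X=D$ is a local model. Then $U$ is a colimit of objects of $\sD^\et/D$, so the claim follows from universality of colimits. The same argument shows that every structure sheaf preserves the pullback of $U\to D$ along any map $D'\to D$ in $\sD$.

In general, put $U_D=U\times_XD$ for $D\in\sD/X$. By the last remark, the maps $U_D(\cO)\to D(\cO)$ form a Cartesian transformation of diagrams indexed by $\sD/X$. Descent gives $U_D(\cO)\simeq U(\cO)\times_{X(\cO)}D(\cO)$, and likewise for $\cP$. So the map in the statement pulls back along $D(\cP)\to X(\cP)$ to the corresponding map for $U_D\to D$, which is an equivalence. The maps $D(\cP)\to X(\cP)$ form a cover.
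\end{proof}

\begin{prop}\label{prop:necessary}
Local models are continuous, and so are retracts of continuous sheaves. If $(U_\alpha\to X)$ is an \'etale cover, then $X$ is continuous if and only if every $U_\alpha$ is. In particular, Deligne-Mumford stacks are continuous.
\end{prop}

\begin{proof}
The first claim is Lemma \ref{lem:loc}. The second holds because the comparison maps are natural in $X$. By Lemma \ref{lem:cart}, the functor attached to $U_\alpha$ is the one attached to $X$, followed by pullback along $U_\alpha(\cO)\to X(\cO)$. These pullback functors preserve limits. They are jointly conservative, since a colimit preserving functor between $\infty$-topoi preserves covers.
\end{proof}

\section{The telescope of a geometric morphism}

Let $f:\cF\to\cE$ be a geometric morphism and $\cO$ a structure sheaf on $\cE$. For $\cP\in\Loc(f^*\cO)$ and $D\in\sD$, put
$$D(f_\natural\cP)=D(\cO)\times_{f_*f^*D(\cO)}f_*D(\cP).$$
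By Lemma \ref{lem:loc}, this defines a right adjoint $f_\natural$ to $f^*:\Loc(\cO)\to\Loc(f^*\cO)$. For every $X\in\cB$, the counit $f^*f_\natural\cP\to\cP$ induces a map
\begin{equation}\label{eq:beta}
X(f_\natural\cP)\longrightarrow X(\cO)\times_{f_*f^*X(\cO)}f_*X(\cP).
\end{equation}
We say that $X$ \textbf{commutes with $f_*$} if (\ref{eq:beta}) is an equivalence for all $\cO$ and $\cP$.

\begin{dfn}
Define $\Phi:\Fun(\NN,\cF)\to\cE$ by $\Phi(G)=\colim_mf_*G_m$. The \textbf{telescope} $\Tel(f)$ is the $\infty$-category of pairs $(A,G)\in\cE\times\Fun(\NN,\cF)$ equipped with a \emph{gluing map} $A\to\Phi(G)$.
\end{dfn}

This is the Artin gluing along $\Phi$. One may picture a sequence of copies of $\cF$ converging to $\cE$.

\begin{lem}\label{lem:tel}
$\Tel(f)$ is an $\infty$-topos, with small colimits and finite limits computed componentwise. If $\cE$ and $\cF$ are $n$-localic, so is $\Tel(f)$. If $f$ comes from a continuous map of topological spaces, then $\Tel(f)$ is the $\infty$-topos of sheaves on a topological space.
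\end{lem}

\begin{proof}
Since $\Phi$ is accessible and left exact, $\Tel(f)$ is presentable, with colimits and finite limits as stated. The projection to $\cE\times\Fun(\NN,\cF)$ is conservative. Hence $\Tel(f)$ inherits the Giraud axioms \cite[6.1.0.6]{htt}.

In the $n$-localic case, write $\cE=\Shi(\cC)$ and $\cF=\Shi(\cC')$, where $\cC$ and $\cC'$ are sufficiently large small full subcategories of $(n-1)$-truncated objects, closed under finite limits, and $f^*$ restricts to $u:\cC\to\cC'$ \cite[Section 6.4.5]{htt}. Form the $n$-category $\cM$ from the disjoint union of $\cC$ and $\cC'$ by setting $\Hom(V,U)=\Hom(V,uU)$ for $V\in\cC'$ and $U\in\cC$. Then $\cM\times\NN^{op}$ has finite limits, and a presheaf on it is a sequence of maps $A_m\to G_m\circ u$.

Give $\cM\times\NN^{op}$ the topology generated by the covers of $\cC$ and $\cC'$ at each level $m$, and by the pairs of monomorphisms
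$$(U,m+1)\longrightarrow(U,m)\longleftarrow(uU,m).$$
Any pullback of one of these families is another, or contains an equivalence. So the sheaf condition can be checked on them \cite[Appendix C]{hoyois}. It says that $A_m$ and $G_m$ are sheaves and that $A_m\simeq A_{m+1}\times_{f_*G_{m+1}}f_*G_m$. By descent, such a sequence $(A_m)$ is the same as an object of $\cE/\Phi(G)$. Thus $\Tel(f)\simeq\Shi(\cM\times\NN^{op})$, which is $n$-localic.

Finally, let $f$ come from a continuous map $S\to T$. Then $\Tel(f)$ is $0$-localic. Its subterminal objects consist of open sets $U\subseteq T$ and $V_0\subseteq V_1\subseteq\cdots\subseteq S$ with $U\subseteq\bigcup_mf_*V_m$. The corresponding subsets $U\cup\bigcup_m(V_m\times\{m\})$ form a topology on $T\sqcup(S\times\NN)$.
\end{proof}

\begin{prop}\label{prop:tel}
If $X$ commutes with towers on $\Tel(f)$, then $X$ commutes with $f_*$.
\end{prop}

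\begin{proof}
There are inverse image functors
$$c^*(A,G)=A,\qquad w^*(A,G)=G,\qquad q^*A=(A,\underline{f^*A}),$$
where underlining denotes a constant sequence and the gluing map of $q^*A$ is the unit. We have $w_*G=(\Phi G,G)$. Call a map $(A',G')\to(A,G)$ \emph{saturated} if $A'\to A\times_{\Phi G}\Phi G'$ is an equivalence. The saturated maps form the essential image of the fully faithful right adjoint
$$\Fun(\NN,\cF)/G\to\Tel(f)/(A,G),\qquad G'\mapsto(A\times_{\Phi G}\Phi G',\,G').$$
So they are closed under limits in $\Tel(f)/(A,G)$.

Let $\cO$ be a structure sheaf on $\cE$ and $\cP\in\Loc(f^*\cO)$. Let $\cP^m\in\Loc(w^*q^*\cO)$ be the sequence
$$\cP=\cdots=\cP\longrightarrow f^*\cO=f^*\cO=\cdots,$$
with $\cP$ in positions $0,\dots,m$. These form a tower with limit $\underline{\cP}$. Therefore the structure sheaves $\cQ^m=w_\natural\cP^m$ form a tower in $\Loc(q^*\cO)$ with limit $\cQ=w_\natural\underline{\cP}$.

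For $D\in\sD$, the map $D(\cQ^m)\to D(q^*\cO)$ is saturated, and $w^*D(\cQ^m)=D(\cP^m)$. Since $\Phi$ depends only on the tail of a sequence, $c^*\cQ^m\to\cO$ is an equivalence on $\sD$, hence on $\cB$. Thus
$$X(\cQ^m)=\big(X(\cO),\,X(\cP^m)\big).$$
The sequence $X(\cP^m)$ is also eventually equal to $f^*X(\cO)$, so $X(\cQ^m)\to X(q^*\cO)$ is saturated. By hypothesis $X(\cQ)\simeq\varprojlim X(\cQ^m)$. Hence $X(\cQ)\to X(q^*\cO)$ is saturated.

Now $c^*\cQ=f_\natural\cP$ and $w^*\cQ=\underline{\cP}$, as one checks on $\sD$. The gluing maps $Y(f_\natural\cP)\to f_*Y(\cP)$ of the objects $Y(\cQ)$ are natural in $Y\in\cB$. Their adjoints form a transformation $f^*f_\natural\cP\to\cP$ of colimit preserving functors. It is the counit on $\sD$, and so everywhere. Saturation of $X(\cQ)\to X(q^*\cO)$ therefore says that (\ref{eq:beta}) is an equivalence.
\end{proof}

\chapter{Recognizing the Functor of Points}\label{ch:main}

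We first extract an \'etale cover from the tower condition, for arbitrary local models. We then study when its members can be taken to be local models.

\section{From towers to \'etale covers}

\begin{thm}\label{thm:general}
For $X\in\cB$, the following are equivalent.
\begin{itemize}
\item[1)] $X$ commutes with towers.
\item[2)] $X$ commutes with towers on $\Tel(f)$ whenever $f$ underlies a morphism of $\sD$, or is a fold map $\coprod_I|D|\to|D|$ with $I$ a set and $D\in\sD$.
\item[3)] $X$ has an \'etale cover $(V_\alpha\to X)$ each member of which factors through a local model.
\item[4)] $X$ has an \'etale cover by retracts of Deligne-Mumford stacks.
\item[5)] $X$ is continuous.
\end{itemize}
\end{thm}

\begin{proof}
If an \'etale map $V\to X$ factors through $D$, then $V$ is a retract of $V\times_XD$, which is \'etale over $D$. So 3) implies 4). Proposition \ref{prop:necessary} shows that 4) implies 5), and clearly $5)\Rightarrow1)\Rightarrow2)$.

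Assume 2). By Proposition \ref{prop:tel}, $X$ commutes with $f_*$ for every $f$ listed there. For an $\infty$-topos $\cE$, let $\cC(\cE)$ be the $\infty$-category of pairs $(\cP,p)$, where $\cP$ is a structure sheaf on $\cE$ and $p$ is a global section of $X(\cP)$. Its morphisms are the local morphisms compatible with the sections. The slice $\cC(\cE)/(\cO,x)$ is the $\infty$-category of elements of the functor
$$X_x:\Loc(\cO)\to\iGpd,\qquad X_x(\cP)=\Hom_{\cE/X(\cO)}\big(x,X(\cP)\big).$$

\emph{Step 1: for $D\in\sD$, every slice $\cC(|D|)/(\cO,x)$ has an initial object.}
If $f$ is the fold map indexed by $I$, then $\Loc(f^*\cO)=\Loc(\cO)^I$ and $f_\natural$ is the product. So $\Loc(\cO)\to|D|/X(\cO)$ preserves small products, for every structure sheaf $\cO$ on $|D|$. It also preserves pullbacks, because a pullback over $\cP$ is a product in $\Loc(\cP)$. Hence it preserves all small limits. It preserves filtered colimits by Lemma \ref{lem:loc}. Thus $X_x$ is an accessible, limit preserving functor on a presentable $\infty$-category. It is corepresentable by \cite[5.5.2.7]{htt}.

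\emph{Step 2: for $g:D'\to D$ in $\sD$, the functor
$$g^*:\cC(|D|)/(\cO,x)\to\cC(|D'|)/(g^*\cO,g^*x)$$
preserves initial objects.}
Let $(\cP_0,p_0)$ be initial. For $\cP\in\Loc(g^*\cO)$ we have
$$\Hom(g^*\cP_0,\cP)\simeq\Hom(\cP_0,g_\natural\cP)\simeq X_x(g_\natural\cP)\simeq X_{g^*x}(\cP),$$
where the last equivalence comes from (\ref{eq:beta}). The composite is evaluation at $g^*p_0$, as required.

\emph{Step 3: gluing the initial objects.}
A map $x:T\to X$ in $\cB$ gives a global section $(\mathrm{id},x)$ of $T\times X$ in $\cB/T$. Let
$$\cA(x)\subseteq\cC(\cB/T)\big/\big(T\times(-),(\mathrm{id},x)\big)$$
be the full subcategory on those objects whose structure sheaf takes values in $T_\et$. Pullback makes $\cA$ a functor on $(\cB/X)^{op}$. Being a structure sheaf, being local and being \'etale can all be checked after pulling back to the local models over $X$. So descent gives
\begin{equation}\label{eq:A}
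\cA(\mathrm{id}_X)\simeq\varprojlim_{x:D\to X}\cA(x).
\end{equation}

Fix $x:D\to X$. We claim that the counit $\epsilon:h_D\cO_D\to D\times(-)$ of $h_D\dashv\rho_D$ is local. Let $U\to E$ be \'etale in $\sD$, and let $Q$ be the pullback of $D\times U\to D\times E$ along $\epsilon$. Then $Q$ is \'etale over $h_D\cO_D(E)$, hence over $D$. The functor $\rho_D$ preserves pullbacks and inverts $\epsilon$, so it inverts $h_D\cO_D(U)\to Q$. This map lies in $D_\et$, on which $\rho_D$ is fully faithful. So it is an equivalence, proving the claim.

By adjunction, each object of $\cA(x)$ factors uniquely through $\epsilon$, and the factorization is local by the pasting law. Therefore
$$\cA(x)\simeq\cC(|D|)/(\cO_D,x),$$
and $\cA(x)$ has an initial object by Step 1.

Let $g:D'\to D$ be a morphism of $\sD$, and let $a\in\cA(xg)$ be the image of the terminal object of $\cA(x)$. The transition functor factors as
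$$\cA(x)\xrightarrow{\ g^*\ }\cC(|D'|)/(g^*\cO_D,g^*x)\simeq\cA(xg)/a\longrightarrow\cA(xg).$$
The first functor preserves initial objects by Step 2. The second does because $\cA(xg)$ has an initial object. So the initial objects form a subdiagram of contractible $\infty$-groupoids in (\ref{eq:A}). In particular, $\cA(\mathrm{id}_X)$ is not empty.

\emph{Step 4: the cover.}
An object of $\cA(\mathrm{id}_X)$ consists of a structure sheaf $\cP$ on $X_\et$, a map $\cP\to X\times(-)$, and a lift $p:X\to X(\cP)$ of the diagonal $X\to X\times X$. For each $y:D\to X$, form the pullback along $p$
$$V_y=D(\cP)\times_{X(\cP)}X\in X_\et.$$
Since $X(\cP)=\colim_yD(\cP)$, the maps $V_y\to X$ form an \'etale cover. The map $\cP\to X\times(-)$ induces a map over $X$
$$V_y\longrightarrow(X\times D)\times_{X\times X}X\simeq D.$$
So $V_y\to X$ factors through $y$. This proves 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
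The first statement is contained in Theorem \ref{thm:general}. Suppose that $\sD$ has finite limits. Then Deligne-Mumford stacks are closed under finite limits in $\cB$. Indeed, the terminal object is a local model. Given Deligne-Mumford stacks $Y_1\to Y_0\leftarrow Y_2$, choose \'etale covers by local models $D_0\to Y_0$ and $D_i\to Y_i\times_{Y_0}D_0$. The local models $D_1\times_{D_0}D_2$ then form an \'etale cover of $Y_1\times_{Y_0}Y_2$, and Lemma \ref{lem:etale} applies.

Put $LX=X\times_{X\times X}X$. The sheaf $X$ is a retract of $LX$, so it commutes with towers if $LX$ is Deligne-Mumford. Conversely, let $u:V\to X$ be \'etale and factor through $s:V\to D$. The equalizer of the two maps $s\circ\mathrm{pr}_1$ and $\mathrm{pr}_2$ from $V\times_XD$ to $D$ is the pullback of $V\times_XD\to V\times D$ along the graph of $s$. This is the pullback of the diagonal of $X$ along $(u,u)$, namely $V\times_XLX$. Hence $V\times_XLX$ is a finite limit of Deligne-Mumford stacks. By condition 3), such objects form an \'etale cover of $LX$.
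\end{proof}

\section{Removing the retracts}

A retract of a Deligne-Mumford stack need not be covered by retracts of local models. We show that it is, when the local models are $n$-localic. The first task is to find \'etale maps which are truncated.

\begin{dfn}
A sheaf $V$ is \textbf{bounded} if there is an $n$ such that, for every $\infty$-topos $\cU$, the space $\Hom^\et(\cU,V_\et)$ of \'etale geometric morphisms is $n$-truncated.
\end{dfn}

\begin{lem}\label{lem:bounded}
\begin{itemize}
\item[a)] An \'etale map between bounded sheaves is $n$-truncated for some $n$.
\item[b)] Suppose that an \'etale map $V\to X$ factors through a local model $D$ with $|D|$ $n$-localic. Then it factors through an \'etale map $W\to X$ with $W$ bounded.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $V'\to V$ be such a map and let $U\in V_\et$. By \cite[6.3.5.10]{htt}, $\Hom_{V_\et}(U,V')$ is a fiber of $\Hom^\et(U_\et,V'_\et)\to\Hom^\et(U_\et,V_\et)$. So $V'$ is a truncated object of $V_\et$, and hence of $\cB/V$.

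b) Put $\cT=X_\et$, and consider the presheaf of sections
$$\Sigma(U)=\Hom_{\Top/\cT}\big(\cT/U,\,|D|\big),\qquad U\in\cT.$$
It sends small colimits to limits \cite[6.3.5.13]{htt}. Its values may be large, but they have small path spaces, as do all mapping spaces of $\Top$ \cite[Remark 2.0.3]{car}.

The factorization through $D$ gives a map $V\to\Sigma$. The terms of its \v Cech nerve $R_\bullet$ have small values and send colimits to limits, so they are representable \cite[5.5.2.2]{htt}. Let $W$ be the colimit in $\cT$ of the groupoid object $R_\bullet$. Then $V\to W$ is an effective epimorphism with \v Cech nerve $R_\bullet$. Since $\Sigma(W)\simeq\varprojlim\Sigma(R_\bullet)$, we get a map $W\to\Sigma$.

This map is a monomorphism. Indeed, $W\times_\Sigma W$ is again representable, and the diagonal $W\to W\times_\Sigma W$ pulls back along the cover $V\times V\to W\times W$ to the equivalence $V\times_WV\to V\times_\Sigma V$.

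The map $W\to\Sigma$ is a geometric morphism $\cT/W\to|D|$ over $\cT$. For any $\cU$ it induces a map
$$\Hom^\et(\cU,\cT/W)\longrightarrow\Hom(\cU,|D|)$$
over $\Hom(\cU,\cT)$. Over a morphism which is not \'etale, the fiber of the source is empty. Over an \'etale morphism $\cT/U\to\cT$, the map on fibers is the monomorphism $\Hom_\cT(U,W)\to\Sigma(U)$. So the displayed map is a monomorphism. Its target is $n$-truncated because $|D|$ is $n$-localic. Hence $W$ is bounded.
\end{proof}

\begin{dfn}
An \'etale map $V\to X$ is \textbf{$0$-affine} if $V\times_XD$ is a local model for every map $D\to X$ from a local model. For $k>0$, it is \textbf{$k$-affine} if its diagonal is $(k-1)$-affine.
\end{dfn}

\'Etale maps in $\sD$ are $0$-affine. By induction on $k$, the $k$-affine maps are stable under pullback and composition. A $0$-affine map is $1$-affine, because the pullback of its diagonal to $D$ is the fiber product of two sections of $V\times_XD\to D$, and these are \'etale maps in $\sD$. Hence $k$-affine maps are $(k+1)$-affine. Finally, an $n$-truncated \'etale map is $(n+2)$-affine, since its $(n+2)$-fold diagonal is an equivalence.

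\begin{lem}\label{lem:induction}
If a $k$-affine \'etale map $V\to X$ factors through a local model $D$, then $V$ has an \'etale cover by retracts of local models.
\end{lem}

\begin{proof}
Put $Y=V\times_XD$. The projection $\pi:Y\to V$ has a section $i$. If $k=0$, then $Y$ is a local model and we are done.

Let $k>0$. Choose an \'etale cover $(D_\beta\to Y)$ by local models. Each member factors as
$$D_\beta\longrightarrow D_\beta\times_DY\longrightarrow Y.$$
The first map is a pullback of the diagonal of $Y\to D$, so it is $(k-1)$-affine. The second is a pullback of the \'etale map $D_\beta\to D$ in $\sD$, so it is $0$-affine. Pulling back along $i$, we obtain an \'etale cover $(V_\beta\to V)$ by $(k-1)$-affine maps. Since $\pi i\simeq\mathrm{id}$, the map $V_\beta\to V$ factors as
$$V_\beta\longrightarrow D_\beta\longrightarrow Y\xrightarrow{\ \pi\ }V.$$
The inductive hypothesis applies to each $V_\beta\to V$.
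\end{proof}

\begin{thm}\label{thm:retracts}
Suppose that each local model is $n$-localic for some finite $n$. Then a sheaf commutes with towers if and only if it has an \'etale cover by retracts of local models.
\end{thm}

\begin{proof}
Such a cover suffices by Theorem \ref{thm:general}. Conversely, let $X$ commute with towers. Every sheaf \'etale over $X$ is continuous by Proposition \ref{prop:necessary}, so it satisfies condition 3) of Theorem \ref{thm:general}. By Lemma \ref{lem:bounded} b), it then has an \'etale cover by bounded sheaves. In particular, we may assume that $X$ is bounded.

Choose a cover of $X$ as in condition 3), and cover each of its members by bounded sheaves. This gives an \'etale cover $(V_\alpha\to X)$ whose members factor through local models and are truncated, by Lemma \ref{lem:bounded} a). Now apply Lemma \ref{lem:induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
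The first statement follows from Proposition \ref{prop:necessary}, Theorem \ref{thm:retracts} and Lemma \ref{lem:etale} d). For the others, only the telescopes in condition 2) of Theorem \ref{thm:general} need be tested. A disjoint union of $n$-localic $\infty$-topoi is $n$-localic, and a disjoint union of spaces is a space. So Lemma \ref{lem:tel} applies to all of these telescopes.
\end{proof}

\chapter{Examples}\label{chap:ex}

\section{\'Etale Differentiable Stacks}

Let $\sD=\Mfd$ be the category of Hausdorff, second countable smooth manifolds. Its Deligne-Mumford stacks are the \'etale differentiable $\infty$-stacks of \cite[Section 6.1]{car}. Let $\cK$ consist of the finite products, the pullbacks along local diffeomorphisms, and the squares expressing that diagonals are monomorphisms.

A structure sheaf on a topological space $T$ is then a functor from $\Mfd$ to sheaves of sets on $T$ which preserves finite products, pullbacks along local diffeomorphisms, and covers. We call it a \textbf{local $C^\infty$-structure}. Its value on $\mathbb R$ is a sheaf of $C^\infty$-rings. The image of a smooth idempotent is a submanifold \cite[Theorem 1.13]{KMS}, so Theorem \ref{thm:A} gives the following.

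\begin{cor}
An $\infty$-sheaf on $\Mfd$ is an \'etale differentiable $\infty$-stack if and only if it commutes with towers of local $C^\infty$-structures on every topological space.
\end{cor}

\section{Classical, Derived and Spectral Stacks}

Let $\sG$ be the Zariski or the \'etale geometry of commutative rings, simplicial commutative rings, connective $\mathbb E_\infty$-rings or arbitrary $\mathbb E_\infty$-rings, over any base $k$ of the same kind \cite[Section 6.2]{car}. Let $\sD\simeq\sG$ consist of the spectra of compact $k$-algebras, and let $\cK$ consist of all finite limits.

Then $\cB$ is the $\infty$-topos of sheaves on $\sG$, and structure sheaves are the sheaves of local, respectively strictly Henselian, $k$-algebras. Our local morphisms are the usual ones, because every \'etale object over $D$ is a colimit of admissible ones. The formula $X(\cO)=\colim_{D\to X}D(\cO)$ recovers the description of $X(\cO)$ in the introduction.

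The $\infty$-category $\sD$ is idempotent complete. Its objects are topological spaces in the Zariski case and are $1$-localic in the \'etale case. Theorems \ref{thm:A} and \ref{thm:B} now give:

\begin{cor}
For $X\in\Shi(\sG)$, the following are equivalent.
\begin{itemize}
\item[1)] $X$ is a Deligne-Mumford $\sG$-stack, locally of finite presentation over $k$.
\item[2)] $X$ commutes with towers on all $1$-localic $\infty$-topoi (in the Zariski case, on all topological spaces).
\item[3)] The inertia stack of $X$ is a Deligne-Mumford $\sG$-stack, locally of finite presentation over $k$.
\end{itemize}
\end{cor}

For a stack of groupoids on ordinary rings, condition 2) involves only ordinary Grothendieck topoi and ordinary sheaves of rings. In the \'etale case, condition 1) is then the classical notion with no separation condition \cite[Theorem 6.2.1]{car}.

To drop finite presentation, let $\sD_\kappa$ consist of the spectra of $\kappa$-compact $k$-algebras, for a regular cardinal $\kappa$. It is a small strong \'etale blossom \cite[Proposition 6.2.1]{car}, closed under finite limits and retracts. Its structure sheaves take values in ind-objects of $\kappa$-compact algebras. Let $\lambda^\kappa_!$ be left adjoint to restriction from sheaves on all affine $\sG$-schemes to $\Shi(\sD_\kappa)$.

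\begin{cor}
An $\infty$-sheaf on all affine $\sG$-schemes is Deligne-Mumford if and only if it has the form $\lambda^\kappa_!X_0$ for some $\kappa$ and some $X_0\in\Shi(\sD_\kappa)$ which commutes with towers.
\end{cor}

\begin{proof}
The Deligne-Mumford stacks are the colimits of small diagrams of affine schemes and \'etale maps \cite[Theorem 5.3.11]{car}. Each such diagram lies in some $\sD_\kappa^\et$. The functor $\lambda^\kappa_!$ preserves colimits and representables, and Theorem \ref{thm:A} applies to $\sD_\kappa$.
\end{proof}

\section{Optimality}

We first show that one cannot test towers on the one-point space alone.

\begin{ex}
Take the Zariski geometry over a field $k$. Let $X\subseteq\mathbb A^2$ be the union of the subsheaves $\mathbb G_m\times\mathbb A^1$ and $\mathbb A^1\times\{0\}$. For a local ring $A$,
$$X(A)=\{(a,b)\in A^2: a\in A^\times\text{ or }b=0\}.$$
Local homomorphisms reflect units, so $X$ commutes with towers of local rings.

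Let $f$ be the inclusion of the generic point of $\Spec k[t]_{(t)}$, and let $\cP=k(t)[\varepsilon]/(\varepsilon^2)$. The stalk of $f_\natural\cP$ at the closed point is $A'=k[t]_{(t)}\oplus k(t)\varepsilon$. The points $(t,0)\in X(k[t]_{(t)})$ and $(t,\varepsilon)\in X(\cP)$ agree in $X(k(t))$, but $(t,\varepsilon)\notin X(A')$. So $X$ does not commute with $f_*$. By Propositions \ref{prop:necessary} and \ref{prop:tel}, it is not Deligne-Mumford.
\end{ex}

Next we show that neither hypothesis of Theorem \ref{thm:A} can be omitted.

\begin{ex}
Let $\sD$ consist of topological manifolds. The sheaf $X$ of continuous maps to $[0,\infty)$ is a retract of $\mathbb R$, so it commutes with towers. The $\infty$-topos $X_\et$ is the corresponding retract $\Shi([0,\infty))$ of $\Shi(\mathbb R)$. As the half-line is not locally Euclidean, $X$ is not Deligne-Mumford.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:C}]
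Let $k$ be a field, $R=k[[s,t]]/(st)$ and $r=s+t$. Then
$$R[r^{-1}]=k((s))\times k((t)).$$
Let $\sG$ be the $\infty$-category of perfect $R$-modules. Call a morphism admissible if it becomes an equivalence after inverting $r$, and let only the maximal sieves cover. The $\infty$-category $\sG$ is essentially small, idempotent complete and has finite limits. Admissible morphisms satisfy two-out-of-three and are stable under pullbacks and retracts. So $\sG$ is a geometry.

The spectrum of $N\in\sG$ has underlying $\infty$-topos $\Pshi(\sG^{ad}/N)$ and global sections $N$ \cite[Section 2.2]{dag}. These spectra form a strong \'etale blossom $\sD\simeq\sG$ \cite[Proposition 6.2.1]{car}. An \'etale map $\Spec M\to\Spec N$ corresponds to a presheaf $F$ on $\sG^{ad}/N$ whose slice is $\Pshi(\sG^{ad}/M)$. The terminal object of this slice is representable, so every cover of $F$ has a member with a section. Thus $F$ is a retract of a representable, and $M\to N$ is admissible. We conclude that $\sD^\et=\sG^{ad}$ and $\cB=\Pshi(\sG)$.

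Consider the presheaves
$$Y=\Hom_R\big(-,R[r^{-1}]\big),\qquad X=\Hom_R\big(-,k((s))\big).$$
Perfect modules are compact, so $Y$ is the colimit of the admissible maps $R\xrightarrow{r}R\xrightarrow{r}\cdots$. Hence $Y$ is Deligne-Mumford, and $X$ is a retract of $Y$.

Suppose that $X$ is Deligne-Mumford. Then $X\simeq\colim_{i\in I}N_i$ for a diagram in $\sG^{ad}$. Evaluating at the zero module shows that $I$ is weakly contractible. Let $\Lambda$ be the colimit preserving functor from $\cB$ to $R$-modules which extends $N\mapsto N[r^{-1}]$. Writing $k((s))$ as a filtered colimit of perfect modules gives $\Lambda(X)\simeq k((s))$. On the other hand, $\Lambda(X)$ is the colimit of the diagram of equivalences $N_i[r^{-1}]$ over the weakly contractible $I$. So $N_i[r^{-1}]\simeq k((s))$ for any $i$.

Since $R$ is local, $N_i$ is a bounded complex of finite free modules. Its Euler characteristics over $k((s))$ and over $k((t))$ are therefore equal. But they are $1$ and $0$, a contradiction.
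\end{proof}

\end{document}
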